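\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Analytical Study of the Three-Stage Convergence to the Attractor at the Edge of Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper derives the long-time evolution of an ensemble of points started in one cell of a partition, for the logistic map at the Feigenbaum point. The results are expressed through two universal pressure functions, one for the attractor and one for its basin. With $W$ cells and times of order $t=W^\tau$, we find the exact exponent of the mean occupation number for every $\tau>0$. This proves the three stages (growth, decay, saturation) so far seen only numerically. The late decay follows $(t/\ln t)^{-0.800\ldots}$. It lies below the curve for spread initial conditions by a factor of order $W^{-\theta}$, where $\theta$ is a new universal exponent. For large sampling ratios the log-log oscillations become an explicit staircase. We also show that exactly one entropic index makes the mean Tsallis entropy linear in the first stage, and we give the equation that determines it.
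\end{abstract}

\maketitle

\section{Introduction}

At the accumulation point of period doubling the Lyapunov exponent vanishes, and exponential laws give way to power laws \cite{feig,GS}. A standard way to observe them is to divide the phase space into cells and iterate many points. One then records the number of occupied cells or the Tsallis entropy $S_q$ \cite{Ts}.

For points spread over the whole interval, de Moura, Tirnakli and Lyra \cite{MTL} measured a power-law decay of the occupation number, with exponent $0.71$ and log-periodic oscillations. The fitted exponent was later found to depend on the sampling \cite{To}. Grassberger \cite{Gr} argued that the occupation number scales like the total length of the $2^k$ intervals covering the attractor, with $2^k\sim t$. This gives the exponent $\delta=0.800138\ldots$. Robledo and Moyano \cite{RM} associated each oscillation with the opening of a family of gaps. These are scaling arguments supported by simulations.

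Less is known when the points start in one randomly chosen cell. A\~na\~nos and Tsallis \cite{AT} found numerically that the mean entropy initially grows linearly for $q=0.36\pm0.01$. Grassberger \cite{Gr} questioned this estimate and noted that the relevant average seems hard to treat analytically. Tonelli and Coraddu \cite{TC} followed the evolution to longer times. They saw a growth stage, an oscillating decay with exponent about $0.54$, and a saturation well below the number of cells that meet the attractor. To our knowledge none of these observations has been derived.

In this paper we determine the exponents of all three stages, the gap between the saturation levels, the limiting shape of the oscillations and the entropic index. We also show that at fixed sampling ratio the law of Ref.~\cite{Gr} needs a logarithmic factor. The picture of an orbit falling through successive levels is due to Grassberger and Scheunert \cite{GS}, and Markov maps induced by such levels were constructed by Jiang \cite{Ji}. What we add is a count of the initial cells by their depth in this hierarchy, and a proof that finitely many points fill the region available to them.

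\section{Analytical results on the Feigenbaum attractor}

Let $f(x)=1-\mu_\infty x^2$, with $\mu_\infty=1.401155\ldots$. Divide $[-1,1]$ into $W$ cells of length $\epsilon=2/W$. We draw $N=rW$ independent points, where $r\ge1$ is the sampling ratio. They are uniform either in $[-1,1]$ (spread initial conditions) or in one uniformly chosen cell (concentrated initial conditions, CIC).

Let $N_s(n)$ and $N_c(n)$ be the expected numbers of occupied cells at time $n$ in the two cases. If $\pi_i$ is the fraction of points in cell $i$, then $S_q=(\sum_i\pi_i^q-1)/(1-q)$, and $\langle S_q\rangle$ is its expectation for CIC. A bar denotes the mean over an octave,
\[
\overline a(t)=\frac1t\sum_{n=t}^{2t-1}a(n).
\]
Throughout, $W$ and $t$ are large. The letters $c,C$ denote positive constants that may change from line to line and depend only on the fixed exponents $s,q,\tau,A$ appearing below. We write $a\asymp b$ for $cb\le a\le Cb$.

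\medskip\noindent{\bf Known facts.} We use four standard results.

(F1) \emph{Renormalization} \cite{dMvS,McM}. There are symmetric intervals $J_0\supset[-1,1]\supset J_1\supset J_2\supset\cdots$ such that $F_k=f^{2^k}$ is an even unimodal self-map of $J_k$. It has exactly two fixed points, $p_{k-1}\in\partial J_k$ and $p_k\in\partial J_{k+1}$. Both are repelling, and they lie on opposite sides of $0$. After linear rescaling, $F_k$ converges exponentially fast to Feigenbaum's function $g$ on a complex neighborhood of the interval. Also $|J_k|\asymp\alpha^{-k}$, with $\alpha=2.5029\ldots$. The intervals $K_{k,i}=f^i(J_k)$, $i\ge1$, depend only on $i$ mod $2^k$ and have disjoint interiors. We call their union $K_k$.

(F2) \emph{Bounded distortion} \cite{dMvS}. The critical orbit stays at distance at least $c|J_k|$ from $\partial J_k$. By Koebe's theorem, if $f^n$ maps an interval $B$ diffeomorphically onto $J_k$, then $|(f^n)'|\asymp|J_k|/|B|$ on $B$.

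(F3) \emph{The attractor} $\Lambda$. Let $\Delta_{k,i}\subset K_{k,i}$ be the interval between $f^i(0)$ and $f^{i+2^k}(0)$, for $1\le i\le2^k$, with $i$ again read mod $2^k$. These intervals are disjoint and $f$ maps each onto the next. Let $\Delta_k$ be their union. They are the images, under a $C^{1+\eta}$ diffeomorphism \cite{dMvS,McM}, of the cylinders of the two contractions $x\mapsto-x/\alpha$ and $x\mapsto g^{-1}(-x/\alpha)$ \cite{pres,Fa}. The theory of such systems \cite{MU} gives
\[
\sum_i|\Delta_{k,i}|^s\asymp2^{kQ(s)},\qquad |\Delta_k|\sim{\rm const}\cdot2^{-\delta k}.
\]
Here $Q$ is convex and decreasing, with $Q(0)=1$, $Q(D)=0$ and $Q(1)=-\delta$. The set $\Lambda$ meets $\asymp W^D$ cells. The dimension $D=0.538\ldots$ \cite{Po} is rigorously larger than $1/2$ \cite{Fa}.

(F4) \emph{Size of $g'$}. Normalize $g(0)=1$. The positive fixed point is $p=0.549\ldots$, with $g'(p)=-1.60\ldots$, and the limit of the rescaled $J_k$ is $[-\alpha p,\alpha p]\subset[-\sqrt2,\sqrt2]$. There Lanford's certified expansion \cite{La} gives
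$g'(x)=-3.055x+0.419x^3+0.160x^5-0.028x^7$, with error below $0.05$. So for $0\le x\le\sqrt2$,
\[
|g'(x)|\le3.055x-0.419x^3-0.104x^5+0.05<2.75 .
\]

\medskip\noindent{\bf Coding of the basin.} The map $F_k$ has negative Schwarzian derivative. On $J_k\setminus J_{k+1}$, therefore, $|F_k'|$ is at least the smaller of its values at the two fixed points. By (F1) and (F4),
\begin{equation}\label{exp}
1<\lambda\le|F_k'|\le M_k\quad\text{on }J_k\setminus J_{k+1},
\end{equation}
where $\lambda$ is a constant and $M_k=M:=2.8$ for all large $k$.

The interior of $J_k$ is tiled by consecutive intervals $I_{k,b}$, $b\in\mathbb Z$. Here $I_{k,0}=J_{k+1}$, $I_{k,-b}=-I_{k,b}$, and $F_k^{|b|}$ maps $I_{k,b}$ diffeomorphically onto $J_{k+1}$. Let $\psi_{k,b}$ be the inverse. For a word $w=b_0\ldots b_{k-1}$ of length $|w|=k$, put
\[
B_w=\psi_{0,b_0}\circ\cdots\circ\psi_{k-1,b_{k-1}}(J_k),\qquad T_w=\sum_i2^i|b_i| .
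\]
The $B_w$ with $|w|=k$ tile $J_0$ up to a countable set. Interior points of $B_w$ first enter $J_k$ at time $T_w$, and
\[
f^n(B_w)=K_{k,n-T_w}\qquad(n>T_w).
\]
Words that begin with $0$ have $B_w\subset J_1\subset[-1,1]$.

From (F2) and (\ref{exp}), if $|w|=j$ and $v=v_j\ldots v_{l-1}$, then
\begin{equation}\label{geo}
c\,\alpha^{j-l}\prod_iM_i^{-|v_i|}\le\frac{|B_{wv}|}{|B_w|}\le C\alpha^{j-l}\lambda^{-\sum_i|v_i|}.
\end{equation}
For the same reasons, the children $B_{wb}$ of $B_w$ satisfy, for $b,d\ge0$,
\begin{equation}\label{sib}
cM_j^{-d}\le|B_{w,b+d}|/|B_{wb}|\le C\lambda^{-d},
\end{equation}
and likewise on the negative side.

Each $K_{k,i}$, $1\le i\le2^k$, lies in some $B_w$ with $|w|=k$ and $T_w=2^k-i$. Hence $|K_{k,i}|\le|J_k|$ by (\ref{exp}), and $|K_{k,i}|\asymp|\Delta_{k,i}|$ by (F2). Writing $F_k=f^{2^k-i}\circ f^i$ also gives
\begin{equation}\label{der0}
|(f^i)'|\le C|K_{k,i}|/|J_k|\quad\text{on }J_k,\qquad0\le i<2^k .
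\end{equation}
Since $|F_k'|\le C$, it follows that for $|w|=k$ and $n\ge T_w$,
\begin{equation}\label{der}
|(f^n)'|\le Ce^{C(n-T_w)/2^k}\,|K_{k,n-T_w}|/|B_w|\quad\text{on }B_w .
\end{equation}

Rescale all $J_k$ to one interval, and let $\psi_b$ be the limit of $\psi_{k,b}$. The maps $\psi_b$ depend only on $g$ and form an infinite conformal iterated function system. For $s>0$, the operator
\[
\mathcal L\varphi=\sum_{b\in\mathbb Z}|\psi_b'|^s\,\varphi\circ\psi_b
\]
has a positive H\"older eigenfunction $\varphi$. We write its eigenvalue as $2^{P(s)}$. The function $P$ is analytic, convex and strictly decreasing \cite{MU}. It is the pressure of the basin, as $Q$ is the pressure of the attractor.

\begin{lemma}\label{L1}
Fix $s>0$. For every word $w$ and every $m\ge0$,
\[
\sum_{|v|=m}|B_{wv}|^s\asymp2^{mP(s)}|B_w|^s .
\]
For $y\ge1$, the terms with $T_{wv}-T_w\ge y\,2^{|wv|}$ make up at most a fraction $Ce^{-cy}$ of this sum.
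\end{lemma}

\emph{Proof.} Define $\mathcal L_k$ like $\mathcal L$, using the rescaled $\psi_{k,b}$. By (F2), the sum is comparable to $|B_w|^s\,\mathcal L_{j+m-1}\cdots\mathcal L_j\varphi$, where $j=|w|$.

Each $\psi_{k,b}$ is a linear map followed by $|b|$ inverse branches of the rescaled $F_k$. These branches are uniform contractions, exponentially close in $C^2$ to those of $g$. Hence
\[
|\psi_{k,b}-\psi_b|\le Ce^{-ck},\qquad\big|\ln|\psi_{k,b}'/\psi_b'|\big|\le C(1+|b|)e^{-ck}.
\]
Both derivatives are $O(\lambda^{-|b|})$, so $\mathcal L_k\varphi=2^{P(s)}\varphi\,\exp O(e^{-ck})$ pointwise. The operators are positive and the errors are summable. This proves the first claim.

By the first claim and (\ref{geo}), the terms with letter $b$ in a given position make up a fraction at most $C\lambda^{-s|b|}$. Suppose $T_{wv}-T_w\ge y2^l$, with $l=|wv|$. Since $\sum_{d\ge1}d2^{-d}=2$, some $d\ge1$ has $|v_{l-d}|\ge yd/2$. Summing over $d$ proves the second claim. \eop

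The tiling property gives $P(1)=0$, and (\ref{geo}) gives
\begin{equation}\label{Plow}
2^{P(s)}\ge\alpha^{-s}\,\frac{M^s+1}{M^s-1}.
\end{equation}
So $P(0^+)=\infty$, $P$ is strictly convex, and $P(1/2)>1$. Define $\sigma$, $\theta$, $\tau_1$ and $\tau_2$ by
\begin{equation}\label{defs}
P(\sigma)=1,\qquad\theta=1-\sigma,\qquad\tau_1=-\frac1{P'(\sigma)},\qquad\tau_2=\frac{1-D}{\delta}.
\end{equation}
Convexity of $P$ and $Q$ yields
\[
0<\tau_1<\theta<\tfrac12<D\le\tau_2,\qquad\delta<1 .
\]
Finally, put
\[
h(\tau)=\min_{0<s\le\sigma}\big[s+\tau(P(s)-1)\big],\qquad E(\tau)=h(\tau)-\min(\delta\tau,\,1-D).
\]

\medskip\noindent{\bf The three stages.}

\begin{theorem}\label{T1}
(a) For all $r\ge1$ and $t\ge\ln(rt)$,
\begin{equation}\label{spread}
\overline N_s(t)\asymp W\Big(\frac t{\ln(rt)}\Big)^{-\delta}+W^D .
\end{equation}
(b) Fix $A\ge0$ and $\tau>0$. If $1\le r\le W^A$ and $t=W^{\tau+o(1)}$, then
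\[
\overline N_c(t)=W^{E(\tau)+o(1)} .
\]
(c) Fix $A\ge0$ and $\tau>\tau_1$. Uniformly for $1\le r\le W^A$ and $t\ge W^\tau$,
\begin{equation}\label{cic}
\overline N_c(t)\asymp W^{-\theta}\,\overline N_s(t)\asymp W^{1-\theta}\Big(\frac t{\ln t}\Big)^{-\delta}+W^{D-\theta}.
\end{equation}
\end{theorem}

Let $s_0$ solve $P(s_0)=1+\delta$, and put $\tau_0=-1/P'(s_0)$, so that $\tau_0<\tau_1$. The function $E$ is concave on $(0,\tau_2]$, with $E(0^+)=0$ and $E(\tau_2)=D-\theta>0$. In particular it is positive. Its graph shows the three stages.
\begin{itemize}
\item For $\tau<\tau_0$ the occupation number grows. Its maximum is $W^{s_0+o(1)}$.
\item For $\tau_0<\tau<\tau_2$ it decays. The local exponent $-E'$ rises from $0$ to $\delta$ on $[\tau_0,\tau_1]$, and then stays equal to $\delta$.
\item For $\tau>\tau_2$ it saturates at $\asymp W^{D-\theta}$. This is unbounded in $W$, but it is a vanishing fraction of the $W^D$ cells that meet the attractor.
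\end{itemize}
None of these exponents depends on $r$. The asymptotic decay exponent for CIC is thus $\delta$, and not the fitted value $0.54$. By (\ref{spread}), a pure power $t^{-\delta}$ is off by the unbounded factor $(\ln rt)^\delta$, even for spread initial conditions.

\medskip\noindent{\bf The log-log oscillations.} The octave mean smooths the oscillations. To resolve them we use a short time window and let $r\to\infty$, since their amplitude was seen to grow with $r$ \cite{TC}.

Let $\chi_k>0$ be the Lyapunov exponent of the periodic orbit of $p_k$. By (F1), $2^k\chi_k\to\chi:=\ln|g'(p)|$. At fixed $W$, average $N_c(n)$ over $|n-u\ln N|\le\sqrt{\ln N}$, and let $\widetilde N_c(u)$ be any limit point as $N\to\infty$. Define $\widetilde N_s(u)$ in the same way. Let $V_k$ be the number of cells that overlap $\Delta_k$ in positive length.

\begin{theorem}\label{T2}
Fix $\tau>\tau_1$. If $2^k\ge W^\tau$ and $1/\chi_{k-1}<u<1/\chi_k$, then
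\[
\widetilde N_s(u)=V_k,\qquad\widetilde N_c(u)=\big(1+O(W^{-c})\big)\,G_WV_k ,
\]
where $G_W\asymp W^{-\theta}$ depends only on $W$.
\end{theorem}

Both curves are therefore staircases, with steps at the times $\ln N/\chi_k$. A cell that overlaps $\Delta_k$ either lies inside it or meets $\Lambda$. Hence
\begin{equation}\label{Vk}
V_k=|\Delta_k|/\epsilon+O(W^D),\qquad V_k\asymp W2^{-\delta k}+W^D .
\end{equation}
Let $W^\tau\le u\le W^{\tau'}$ with $\tau_1<\tau<\tau'<\tau_2$, and keep $\log_2(\chi u)$ away from the integers. Then (F3) gives
\[
\widetilde N_c(u)\sim{\rm const}\cdot WG_W\;u^{-\delta}\;2^{\delta\{\log_2(\chi u)\}},
\]
where $\{\cdot\}$ is the fractional part. The periodic function fitted in Ref.~\cite{TC} is, in this limit, a sawtooth. Its first harmonic in $\ln u$ has frequency $\omega=2\pi/\ln2$ and relative amplitude $2\delta/\sqrt{\delta^2+\omega^2}\simeq0.176$.

\medskip\noindent{\bf The entropic index.} Following Refs.~\cite{AT,Gr}, put
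\[
\xi_q(n)=\frac12\int_{-1}^1|(f^n)'(x)|^{1-q}\,dx .
\]

\begin{theorem}\label{T3}
For $0<q<1$,
\[
\overline\xi_q(t)\asymp t^{\beta(q)},\qquad\beta(q)=P(q)+Q(1-q)-1 .
\]
As $W\to\infty$ at fixed $n$, we have $|1+(1-q)\langle S_q\rangle-\xi_q(n)|\le2+o(1)$. So in the first stage ($W\to\infty$ before $t\to\infty$), $\overline{\langle S_q\rangle}\asymp t$ if and only if
\begin{equation}\label{qstar}
P(q)+Q(1-q)=2 .
\end{equation}
This equation has exactly one root $q_*$ in $(0,1)$, and $q_*>1/4$.
\end{theorem}

In particular, $q_*$ differs from the index $0.2445\ldots$ of the critical orbit \cite{BR}.

\medskip\noindent{\bf Approximate values.} The numbers in this paragraph are uncertified hand estimates, and no proof uses them. Replace each contraction by the affine map with the same image. The relative lengths of the $I_{k,b}$ tend to about $0.400$, $0.185$, $0.071$, $0.027$ for $|b|=0,1,2,3$. This gives
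\[
2^{P(s)}\approx0.400^s+\frac{2\,(0.185)^s}{1-0.383^s},\qquad2^{Q(s)}\approx0.400^s+0.172^s .
\]
As a check, the second formula yields $D\approx0.537$ and $\delta\approx0.81$. We obtain
\[
\theta\approx0.35,\quad s_0\approx0.44,\quad\tau_0\approx0.23,\quad\tau_1\approx0.30,\quad\tau_2\approx0.58,\quad q_*\approx0.35 .
\]
The last value is consistent with the measured $0.36\pm0.01$.

For $W=10^5$, the whole decay from $W^{\tau_0}$ to $W^{\tau_2}$ spans less than two decades and includes a rounded maximum. This plausibly accounts for the fitted $0.54$. Similarly, the first term of (\ref{spread}) has local exponent $\delta\,(1-1/\ln rt)$. This increases with $r$, as reported in Refs.~\cite{To,TC}, and is $0.71$ at $rt=10^4$.

\medskip\noindent{\bf The depth of a single cell.} We now turn to the proofs. For a cell $U$, let $w(U)$ be the longest word with $U\subset B_{w(U)}$, and call $j(U)=|w(U)|$ its depth. A cell of depth $j$ is eventually confined, at each time, to one of the $2^j$ intervals $K_{j,i}$. We therefore need the mean of $2^{-j(U)}$. Put
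\[
H_l=\sum_{|w|\le l,\ |B_w|\ge\epsilon}2^{-|w|},
\]
and let $H_l^0$ be the same sum over words that begin with $0$.

\begin{lemma}\label{L2}
(a) $H_\infty\asymp H^0_\infty\asymp W^\sigma$. If $\tau>\tau_1$ and $2^l\ge W^\tau$, then $H_\infty-H_l\le CW^{\sigma-c}$.

(b) If $2^l=W^{\tau+o(1)}$ with $\tau>0$, then $H_l$ and $H^0_l$ are both $W^{h(\tau)+o(1)}$.

(c) For $-1\le k<l$, with $H_{-1}=0$, we have $\sum_{U:\,k<j(U)<l}2^{-j(U)}\le C(H_l-H_k)$.

(d) Every word $w$ counted in $H^0_\infty$ has a child $w'=wb$ such that $B_{w'}$ lies in one cell, $|B_{w'}|\ge c\epsilon$ and $T_{w'}\le C2^{|w|}\ln W$. Each cell contains at most $C$ of the intervals $B_{w'}$.
\end{lemma}

\emph{Proof.} (a) Give the words $v$ of a very large length probabilities proportional to $|B_v|^\sigma$. By Lemma~\ref{L1}, $w$ is a prefix with probability $\asymp2^{-|w|}|B_w|^\sigma$. By (\ref{geo}), a word has at most $C$ prefixes with $x\le|B_w|<2x$. So the $w$ in this range have $\sum2^{-|w|}\le Cx^{-\sigma}$. Summing over $x=2^m\epsilon$ gives $H_\infty\le CW^\sigma$.

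Conversely, the words beginning with $0$ have probability at least $c$. Each has a prefix $wb$ with $|B_{wb}|<\epsilon\le|B_w|$. For fixed $w$, (\ref{sib}) bounds the sum of $|B_{wb}|^\sigma$ over such $b$ by $C\epsilon^\sigma$. Hence $c\le C\epsilon^\sigma H^0_\infty$.

For every $s>0$, Lemma~\ref{L1} gives
\begin{equation}\label{cheb}
H_j-H_{j-1}\le CW^s2^{j(P(s)-1)} .
\end{equation}
If $\tau>\tau_1$, then $s+\tau(P(s)-1)<\sigma$ for $s$ slightly above $\sigma$. Summing (\ref{cheb}) over $j>l$ gives the tail bound.

(b) For the upper bound, sum (\ref{cheb}) over $j\le l$ at the minimizing $s$. If $\tau>\tau_1$, then $h(\tau)=\sigma$ and the lower bound follows from (a).

If $\tau\le\tau_1$, the minimizer satisfies $P'(s)=-1/\tau$. Weight the words of length $j$ that begin with $0$ by $|B_w|^s$. Apply Markov's inequality to small positive and negative powers of $|B_w|$, using Lemma~\ref{L1}. It shows that $j^{-1}\log_2|B_w|\to-1/\tau$ in probability. So at least $2^{j(P(s)+s/\tau)+o(j)}$ of these words have $|B_w|=2^{-j/\tau+o(j)}$. For $j=\lfloor(1-\eta)l\rfloor$ they are counted in $H_l^0$, and so $H_l^0\ge W^{(1-\eta)h(\tau)+o(1)}$. Let $\eta\to0$.

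(c) Suppose $w(U)=w$. Then $|B_w|\ge\epsilon$, and $U$ lies in no child of $B_w$. So $U$ either contains an endpoint of a child of length at least $\epsilon$, or overlaps a shorter child. By (\ref{sib}), the shorter children meet at most $C$ cells. There are thus at most $C+C\,\#\{b:|B_{wb}|\ge\epsilon\}$ such cells. Multiply by $2^{-|w|}$ and sum over $w$.

(d) Take the largest $b\ge0$ with $|B_{wb}|>\epsilon/2$, or $b=0$ if there is none. The adjacent intervals $B_{w,b+1}$ and $B_{w,b+2}$ have lengths in $[c\epsilon,\epsilon/2]$. One of them therefore lies in a cell, and we call its word $w'$. By (\ref{geo}) all letters of $w'$ are $O(\ln W)$, which bounds $T_{w'}$. Any two intervals $B_v$ are nested or have disjoint interiors. By (\ref{geo}), nested chains with lengths in $[c\epsilon,\epsilon]$ have boundedly many members. This gives the last claim. \eop

\noindent{\bf Filling the available region.} The next two lemmas show that $N\ge W$ points are enough. The first says that orbits reach $J_l$ with many different phases.

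\begin{lemma}\label{L3}
There are constants $\gamma\in(1,2)$ and $L\ge1$ with the following property. Let $|w|=j\le l$. Among the $2^{l-j}$ residues $z$ mod $2^l$ with $z\equiv T_w$ mod $2^j$, at least half satisfy
\[
\sum_v|B_{wv}|\ge c\,\gamma^l\,|J_l|\,|B_w| .
\]
The sum is over $v$ with $|wv|=l$, $T_{wv}\equiv z$ mod $2^l$ and $T_{wv}\le T_w+L2^l$.
\end{lemma}

\emph{Proof.} For $e=0,1$, let $\Omega_i(e)$ be the sum of $M_i^{-|b|}$ over the integers $b$ of parity $e$. For large $i$,
\[
\Omega_i(0)\,\Omega_i(1)=\frac{M^2+1}{M^2-1}\cdot\frac{2M}{M^2-1}=\frac{49.504}{46.7856}>1 .
\]
Fix $\gamma>1$ with $\gamma^2$ smaller than this number.

Draw $v_j,\ldots,v_{l-1}$ independently, as follows. Choose the parity $e_i$ with a fair coin. Then choose $v_i$ of that parity with probability $M_i^{-|v_i|}/\Omega_i(e_i)$. The $i$-th binary digit of $T_{wv}$ is $e_i$ plus a function of the earlier letters, mod $2$. So $T_{wv}$ is uniform on the allowed residues.

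Let $\mathcal G$ be the event that $\prod_i\Omega_i(e_i)\ge c\gamma^{l-j}$ and $T_{wv}\le T_w+L2^l$. By the law of large numbers and Markov's inequality, $\mathcal G$ has probability at least $3/4$ for suitable $c$ and $L$. So for at least half of the residues $z$, the event $\mathcal G\cap\{T_{wv}\equiv z\}$ has probability at least $2^{j-l}/2$.

A word $v$ has probability $2^{j-l}\prod_iM_i^{-|v_i|}/\Omega_i(e_i)$. For these $z$ we therefore get $\sum_v\prod_iM_i^{-|v_i|}\ge c\gamma^{l-j}$. Now apply (\ref{geo}) and $\gamma<\alpha$. \eop

\begin{lemma}\label{L4}
Let $|w|=j\le k$, $T_w+L2^k<t$ and $y\in\Delta_k$, and let $x$ be uniform in $B_w$. For at least a fraction $2^{-j-2}$ of the times $n\in[t,2t)$,
\[
{\rm Prob}\big(|f^n(x)-y|\le\epsilon\big)\ge c\,\epsilon\,\min\big(1,\gamma^ke^{-Ct/2^k}\big).
\]
\end{lemma}

\emph{Proof.} Let $y\in\Delta_{k,i}$. Let $l$ be the first level in $[j,k]$ with $|K_{l,i}|\le\epsilon$, or $l=k$ if there is none. Consider the times $n$ for which $n-i$ is one of the good residues of Lemma~\ref{L3}. They form at least the stated fraction. At such a time, $f^n$ maps each $B_{wv}$ counted in Lemma~\ref{L3} onto $K_{l,i}$, which contains $y$.

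Suppose $|K_{l,i}|\le\epsilon$. If $l=j$, the probability is $1$. If $l>j$, it is at least $c|J_l|$, and $|J_l|\asymp|J_{l-1}|\ge|K_{l-1,i}|>\epsilon$.

Otherwise $l=k$, and the part of $K_{k,i}$ within $\epsilon$ of $y$ has length at least $\epsilon$. By (\ref{der}), its preimage in $B_{wv}$ has measure at least $c\epsilon\,e^{-Ct/2^k}|B_{wv}|/|K_{k,i}|$. Sum over $v$ and use $|K_{k,i}|\le|J_k|$. \eop

\noindent{\bf Proof of Theorem \ref{T1}.} Let $k$ be the largest integer with $2^k\le\Gamma t/\ln(rt)$. We take the constant $\Gamma$ large for the lower bounds and small for the upper bounds. In either case $V_k$ is comparable to the right side of (\ref{spread}), by (\ref{Vk}).

\emph{Lower bounds.} With $a=\log_2\gamma<1$,
\[
r\gamma^k\ge c\,\big(rt/\ln(rt)\big)^a,\qquad e^{Ct/2^k}\le(rt)^{2C/\Gamma}.
\]
So $r\gamma^ke^{-Ct/2^k}\ge c$ once $\Gamma$ is large. Also $L2^k=o(t)$.

Suppose the points are drawn from a set $S\supset B_w$, where $|B_w|\ge c|S|$, $|w|\le k$ and $T_w\le t/2$. At the times given by Lemma~\ref{L4}, each point lands within $\epsilon$ of $y$ with probability at least $c/N$. Hence some point does so with probability at least $c$. Choose one $y\in\Delta_k$ in each of the $V_k$ cells. An occupied cell is within $\epsilon$ of boundedly many of them. So the mean occupation number is at least $c\,2^{-|w|}V_k$.

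Taking $S=[-1,1]$ and $B_w=J_1$ gives the lower bound in (a). For CIC, choose $j$ with $2^j\asymp t/(\ln W\ln t)$. Apply the estimate to the words $w'$ of Lemma~\ref{L2}(d) with $|w|\le j$, taking for $S$ the cell that contains $B_{w'}$. These words have $|w'|\le k$ and $T_{w'}=o(t)$. Averaging over the cells gives
\begin{equation}\label{low}
\overline N_c(t)\ge c\,W^{-1}V_kH_j^0 .
\end{equation}

\emph{Upper bounds.} Call a point late if it has not entered $J_k$ before time $t$. All other points lie in $K_k$ at every time $n\ge t$. In both experiments each point is uniform in $[-1,1]$. By Lemma~\ref{L1} with $s=1$, the expected number of late points is at most $CrW(rt)^{-c/\Gamma}$. For small $\Gamma$ this is at most $CW/t$, and it is at most $C$ under the hypotheses of (b) or (c).

Each $K_{k,i}$ meets $\Lambda$, and $\sum_i|K_{k,i}|\le C2^{-\delta k}$. So $K_k$ meets at most $CV_k$ cells. Since $\delta<1$, this completes (a). (If $k<0$, the bound $N_s\le W$ suffices.)

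The $K_{j,i}$ have disjoint interiors, so for every $j$,
\begin{equation}\label{share}
2^{-j}\sum_{i\bmod2^j}\#\{\text{cells meeting }K_k\cap K_{j,i}\}\le C(1+2^{-j}V_k).
\end{equation}
Let $l$ be the least integer with $2^l\ge2t$. We bound the mean number of cells occupied by the non-late points of an initial cell $U$, in three cases.

If $j=j(U)\le k$, these points lie in $K_k\cap K_{j,n-T_{w(U)}}$. Each residue mod $2^j$ occurs in $[t,2t)$ with frequency at most $2^{1-j}$. By (\ref{share}), the mean is at most $C(1+2^{-j}V_k)$.

If $k<j(U)<l$, apply the same argument to the prefix of $w(U)$ of length $k$. The mean is at most $C(1+2^{-k}V_k)$.

If $j(U)\ge l$, group the cells by the interval $B_v$, $|v|=l$, that contains them. For $n<2^l$, the map $f^n$ has at most two monotone pieces on $B_v$. Unless the points of $B_v$ are late, its image lies in $K_{k,n-T}$, where $T$ is their entry time to $J_k$. So the $m$ cells in $B_v$ have occupation numbers that sum to at most $Cm+2|K_{k,n-T}|/\epsilon$. The mean of the last term is at most $C2^{-k}V_k$. There are at most $2^l(H_l-H_{l-1})$ groups.

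Adding the three cases and using Lemma~\ref{L2}(c),
\begin{equation}\label{up}
\overline N_c(t)\le C+CW^{-1}V_k\big[H_{k+1}+2^{l-k}(H_l-H_k)\big],\qquad2^{l-k}\le C\ln t .
\end{equation}

In (b), the numbers $2^j$, $2^k$ and $2^l$ are all $W^{\tau+o(1)}$. The claim follows from (\ref{low}), (\ref{up}), Lemma~\ref{L2}(b) and $E(\tau)>0$.

In (c), Lemma~\ref{L2}(a) shows that $H^0_j$ and the bracket in (\ref{up}) are both $\asymp W^\sigma$. The factor $\ln t$ does no harm, because (\ref{geo}) gives $H_l=H_k$ once $k>C\ln W$. Since $W^{-\theta}V_k\ge cW^{D-\theta}\to\infty$, we obtain (\ref{cic}). \eop

\noindent{\bf Proof of Theorem \ref{T2}.} Here $W$ and $k$ are fixed, and $n\sim u\ln N\to\infty$. Put $G_W=W^{-1}\sum_U2^{-j(U)}$. Lemma~\ref{L2}(a), (c) and (d) give $G_W\asymp W^{-\theta}$. They also show that the cells with $j(U)>k$ contribute only $O(W^{-\theta-c})$.

\emph{No point remains outside $\Delta_k$.} Since $k$ is large, $\chi_{k-1}\le\chi_{i-1}$ for all $i\le k$. An orbit in $I_{i,b}$ spends all but boundedly many of its $|b|$ steps in any given neighborhood of $\partial J_i$. There $\ln|F_i'|$ is close to $2^i\chi_{i-1}$. So for $|w|=k+1$ and any $\eta>0$,
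\[
|B_w|\le C_{k,\eta}\,e^{-(\chi_{k-1}-\eta)T_w}.
\]
The number of such words with $T_w=T$ is at most polynomial in $T$. Moreover $F_k(J_{k+1})\subset\Delta_{k,0}$, and $\Delta_k$ is invariant. Hence
\begin{equation}\label{esc}
|\{x:f^n(x)\notin\Delta_k\}|\le e^{-n(\chi_{k-1}-o(1))}.
\end{equation}
This is $o(1/N)$, because $u\chi_{k-1}>1$.

\emph{Every accessible cell is occupied.} Let $\zeta_j$ be the branch of $F_j^{-1}$ that fixes $p_j$. It maps $\Delta_{j,0}$ into itself. By (F1) applied to $F_j$ and $F_{j+1}$, the increasing map $\zeta_j^2$ has no fixed point other than $p_j$. So $\zeta_j^m(\Delta_{j,0})$ shrinks to $p_j$. For every interval $Y\subset\Delta_{j,0}$ it follows that
\[
|\zeta_j^m(Y)|=e^{-2^jm(\chi_j+o(1))}\qquad(m\to\infty).
\]

Let $w=w(U)$ and $j=|w|\le k$. The interior of $U$ contains a common endpoint of two children of $B_w$, and this endpoint is a noncritical preimage of $p_j$. Therefore $f^{n_0}(U)\supset\Delta_{j,0}$ for all large $n_0\equiv T_w$ mod $2^j$.

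Take a cell that overlaps $\Delta_{k,i}$, where $i\equiv n-T_w$ mod $2^j$ and $1\le i\le2^k$. Choose an interval $Y\subset\Delta_{k,0}$ that $f^i$ maps into this cell. Write $n=n_0+2^km+i$, with $n_0$ large but bounded. The points of $U$ that $f^{n_0}$ sends into $\zeta_k^m(Y)$ lie in the chosen cell at time $n$. They have measure at least $e^{-n(\chi_k+o(1))}$. This is much larger than $1/N$, because $u\chi_k<1$.

So, with probability tending to $1$, the occupied cells are exactly those that overlap $\Delta_k\cap\Delta_{j,n-T_w}$. Their mean number over the residues of $n$ is $2^{-j}V_k+O(1)$. The same argument with $U=[-1,1]$ and $j=0$ gives $\widetilde N_s=V_k$.

For $j(U)>k$, the mean is at most $C(1+2^{-j(U)}V_k)$, by (\ref{share}). Averaging over $U$,
\[
\widetilde N_c=G_WV_k+O(1+W^{-\theta-c}V_k).
\]
Since $G_WV_k\ge cW^{D-\theta}$, the theorem follows. \eop

The cells emptied at the $k$-th step do not overlap $\Delta_{k+1}$. By (\ref{esc}) at level $k+1$, they hold a vanishing fraction of the points even before the step. In this limit they therefore contribute nothing to $S_q$ for any $q>0$. This confirms the suggestion of Ref.~\cite{TC} that the oscillations come from the least populated cells.

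\medskip\noindent{\bf Proof of Theorem \ref{T3}.} First note that $P(q)+Q(1-q)>0$. For $q>1-D$ both terms are positive. For $q\le1-D$ we have $q<\sigma$, so $P(q)>1$, while $Q(1-q)\ge-\delta>-1$.

\emph{Upper bound.} Let $l$ be the least integer with $2^l\ge2t$. For almost every $x$, each time $n<2t$ can be written as
\[
n=T_w+2^jm+i,\qquad j=|w|\le l,\quad x\in B_{wb},\quad0\le m\le|b|,\quad0\le i<2^j .
\]
By (\ref{exp}), $|(f^{T_w+2^jm})'(x)|\le|(f^{T_{wb}})'(x)|$. Then (\ref{der0}) and (F2) give $|(f^n)'(x)|\le C|K_{j,i}|/|B_{wb}|$. Integrating, and using (\ref{geo}), Lemma~\ref{L1} and (F3),
\[
\sum_{n<2t}\xi_q(n)\le C\sum_{j\le l}\ \sum_{|w|=j}\sum_b(1+|b|)|B_{wb}|^q\sum_i|K_{j,i}|^{1-q}
\le C\sum_{j\le l}2^{j[P(q)+Q(1-q)]}.
\]
The right side is at most $Ct^{1+\beta(q)}$.

\emph{Lower bound.} By Lemma~\ref{L1} there is a constant $L'\ge1$ such that, for every $k\ge1$, the words of length $k$ that begin with $0$ and have $T_w\le L'2^k$ satisfy $\sum|B_w|^q\ge c2^{kP(q)}$. Take the largest $k$ with $L'2^k<t$.

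For such a word and for $n\in[t,2t)$, write $K=K_{k,n-T_w}$. Since $f^n(B_w)=K$, we have $\int_{B_w}|(f^n)'|\ge|K|$. By (\ref{der}), $|(f^n)'|\le C|K|/|B_w|$. Therefore
\[
\int_{B_w}|(f^n)'|^{1-q}\ge|K|\Big(\frac{C|K|}{|B_w|}\Big)^{-q}=c\,|B_w|^q|K|^{1-q}.
\]
The mean of $|K|^{1-q}$ over $n$ is $\asymp2^{k(Q(1-q)-1)}$. Summing over $w$ gives $\overline\xi_q(t)\ge ct^{\beta(q)}$.

\emph{Entropy.} Fix $n$ and let $W\to\infty$. The image of a cell meets boundedly many cells, so the fractions $\pi_i$ approach the exact probabilities uniformly. Away from the finitely many critical points of $f^n$, a cell at $x$ becomes asymptotically uniform on an interval of $\xi=|(f^n)'(x)|$ cell lengths. For such a distribution $|\sum_i\pi_i^q-\xi^{1-q}|\le2$, since at most two cells are partly covered. Averaging over $x$ gives the stated comparison.

\emph{The root.} The function $\beta$ is convex, with $\beta(0^+)=\infty$ and $\beta(1)=0$. So it takes the value $1$ exactly once in $(0,1)$. By (\ref{Plow}), $2^{P(1/4)}>6$. By convexity and $D>1/2$, $Q(3/4)\ge-1/2$. Since $6/\sqrt2>4$, we get $\beta(1/4)>1$, and so $q_*>1/4$. \eop

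\section{Conclusions}

We have proved that the mean occupation number from CIC at the Feigenbaum point grows, decays and saturates, and we have found its exponent $E(\tau)$ on every power-law time scale. Beyond $t=W^{\tau_1}$ it is comparable to $W^{-\theta}$ times the occupation number for spread initial conditions. The gap arises because a cell of depth $j$ reaches only one of the $2^j$ bands of the attractor at a time. Both curves decay with the exponent $\delta$, corrected by a logarithm that contains the sampling ratio.

For large sampling ratios the oscillations form a staircase whose steps are timed by the Lyapunov exponents of the unstable cycles. The entropic index of the first stage is the root of Eq.~(\ref{qstar}). It depends on the basin as well as on the attractor.

Theorems \ref{T1} and \ref{T3} concern octave means and leave the prefactors undetermined. The shape of the oscillations is established only for $r\to\infty$, and the scaling of $S_q$ only in the first stage. The new exponents are defined exactly, but their decimal values are estimates. The other two transitions studied in Ref.~\cite{TC} are not treated here.

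\end{document}
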